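\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rsp}{\cR^{sp}}
\newcommand{\Rb}{\cR^{b}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}

\title{The Limits of Lotteries in Assortment Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm that sells substitutable products at fixed prices can post an assortment, or it can ask each consumer for her ranking and answer with a lottery that rewards honesty. Lotteries are known to be useless under the Markov chain model and useful in some other models. We determine how useful they can be. Our tool is the clairvoyant firm, whose revenue bounds that of every lottery. We show that this bound is also a source of lower bounds: any choice model can be turned, by cloning its products, into one where a strategy-proof lottery earns almost the clairvoyant revenue and assortments gain almost nothing. As a result, the worst-case ratio of lottery revenue to assortment revenue is exactly $K$ when there are $K$ distinct prices, exactly $1+\ln\rho$ when prices are within a factor $\rho$ of each other, and exactly $\frac k2(\frac{k}{k-1})^{k-1}$ when each consumer is willing to buy at most $k$ products. With $n$ products the ratio is $\Theta(n/\log n)$, and it rises to $(\frac12+o(1))n$ if consumers can only report rankings that occur in the population. Finally, lotteries can earn arbitrarily more than assortments in models whose choice probabilities are arbitrarily close to those of a Markov chain model.
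\end{abstract}

\noindent\textbf{Key words:} assortment optimization, lotteries, clairvoyant firm, strategy-proofness, submodular functions

\section{Introduction}

Retailers often have no control over the prices of the products they carry, and so they compete through the set of products they offer. Posting an assortment is not their only option. A retailer can sell mystery boxes, run raffles for sought-after items, or collect wish lists and fill them at random. Such schemes personalize the offer without any data on the individual consumer, because it is in her interest to say what she likes.

\citet{ma2023} made this comparison precise. In his model a consumer privately ranks the products, and the firm may use any randomized allocation rule under which truthful reporting is best. He proved that assortments are optimal among all such rules for the multinomial logit (MNL) and Markov chain models, and he gave instances in which a lottery does strictly better. This leaves open how much a firm can lose by restricting itself to assortments. To our knowledge, the worst-case loss had not been determined for any of the usual measures of the size of an instance.

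In this paper we answer the question with the clairvoyant firm of \citet{gb2021}. That firm sees the ranking of each consumer and sells her the most expensive product she would accept. No lottery can earn more. One might expect the bound to be loose, since the clairvoyant firm ignores incentives and the models on which it has its largest advantage are Markov chain models, where lotteries have no advantage at all. We find instead that every gain available to the clairvoyant firm can be transferred to a truthful lottery, by a perturbation that is almost invisible in sales data. The cost of the transfer is a larger catalog and longer rankings, and we also determine what survives when these are limited.

\subsection{Our Contributions}

We consider two kinds of lotteries. A \emph{strategy-proof} lottery must be truthful for every conceivable ranking. A \emph{Bayesian} lottery need only handle the rankings that have positive probability. Table~\ref{tab:main} collects the results.

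\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
Class of instances & Strategy-proof & Bayesian\\
\hline
At most $K$ distinct prices & $K$ & $K$\\
$r_{\max}/r_{\min}\le\rho$ & $1+\ln\rho$ & $1+\ln\rho$\\
At most $k\ge2$ acceptable products per consumer & $\frac k2\left(\frac k{k-1}\right)^{k-1}$ & $\frac k2\left(\frac k{k-1}\right)^{k-1}$\\
$n$ products & $\Theta(n/\log n)$ & $n/2\pm O(n^{2/3})$\\
\hline
\end{tabular}
\caption{Supremum of the ratio of optimal lottery revenue to optimal assortment revenue.}
\label{tab:main}
\end{table}

\begin{itemize}
\item \textbf{From clairvoyance to lotteries}: Theorem~\ref{thm:transfer} replaces each product on a consumer's ranking by $t$ clones. The optimal assortment revenue hardly changes, while a strategy-proof lottery earns nearly a fraction $t/(t+1)$ of the clairvoyant revenue. The theorem applies to every random utility model.

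\item \textbf{Exact worst-case ratios}: The transfer yields the first three rows of the table (Theorems~\ref{thm:prices} and~\ref{thm:length}). In these rows the upper bounds follow from known arguments, and the matching lower bounds are new.

\item \textbf{The number of products}: A clairvoyant firm can earn $n$ times the optimal assortment revenue. We prove that strategy-proof lotteries always fall short of this factor by a logarithm, and we give explicit instances showing that nothing more is lost (Theorem~\ref{thm:n}). Bayesian lotteries lose only a factor of two (Theorem~\ref{thm:bayes}). Since the Bayesian optimum is the value of Ma's linear program, the last column of the table also gives the integrality gap of that relaxation.

\item \textbf{Robustness}: The optimality of assortments under the Markov chain model does not survive arbitrarily small errors in the choice probabilities (Corollary~\ref{cor:fragile}). Near the MNL, in contrast, the prophet inequality keeps the ratio from exceeding two by more than a small error term (Proposition~\ref{prop:stable}).
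\end{itemize}

\subsection{Related literature}

The closest work is \citet{ma2023}, from which we take the model and the link between mechanisms and set functions. Besides the results mentioned above, Ma bounds by a constant the advantage of top-$k$ lotteries and of related simple rules. He also shows that the optimal Bayesian lottery solves a linear program that is tighter than earlier relaxations of the assortment problem; see \citet{bm2019} and \citet{fpt2019} for such relaxations. \citet{afls2018} proved that the assortment problem for a distribution over rankings is NP-hard to approximate within $n^{1-\epsilon}$. It follows that the Bayesian ratio is not $O(n^{1-\epsilon})$ unless $\mathrm{P}=\mathrm{NP}$, an observation that we do not claim as ours. That argument is conditional, and it says nothing about strategy-proof lotteries, which need to be defined on exponentially many rankings. All of our results are unconditional.

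\citet{gb2021} introduced the clairvoyant firm to bound the value of personalization. They proved that it earns at most twice the optimal assortment revenue under the MNL and several other models, and that factors of $n$ and $1+\ln\rho$ are tight in general. Their bounds for general models build on the analysis of revenue-ordered assortments by \citet{bj2020}. They do not consider incentives. For short rankings, \citet{afls2018} analyzed random assortments, and \citet{fpt2019} obtained a $\frac2k(1-\frac1k)^{k-1}$ guarantee by rounding a linear program. The upper bound in Theorem~\ref{thm:length} is a version of their rounding.

When the seller can set prices, lotteries can earn unboundedly more than deterministic menus \citep{bckw2015,hn2019}. The ratio is a constant for a unit-demand buyer with independent values \citep{jl2026}, and it is logarithmic if the buyer can purchase repeatedly \citep{ctt2019}. These results rely on cardinal values and flexible payments, and neither is available here. Our notion of truthfulness goes back to \citet{gibbard1977}. \citet{pu2015} showed that a strategy-proof random mechanism need not be a mixture of strategy-proof deterministic ones. Corollary~\ref{cor:decomp} quantifies this failure for a single agent.

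Our constructions use several standard objects. These are the rank-one perturbations of matrices behind the shortcode graph \citep{bks2019}, the columns of the parity check matrix of a BCH code \citep{brc1960}, the polynomial designs of \citet{nw1994}, and the multi-scale acyclic graphs with small directed cuts studied by \citet{abgls2007} and \citet{gmr2008}. We prove the properties that we need.

\section{Assortment Optimization, Lotteries, and Clairvoyant Firms}

This section describes the three firms that we compare. Proofs are collected in the Appendix.

\subsection{Review of Ranking-Based Choice Models}

There is a set $N=[n]:=\{1,\dots,n\}$ of products with prices $r_i>0$. A \emph{list} $\ell$ is a sequence of distinct products. It contains the products that a consumer prefers to the outside alternative, from best to worst. A \emph{prefix} of $\ell$ is the set of its first $j$ entries for some $j\ge0$. For $i\in\ell$ we write $P_i(\ell)$ for the set of products that precede $i$.

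An \emph{instance} consists of the products, their prices, and a random list that is non-empty with positive probability. Every random utility model without ties has this form. A consumer who is offered $S\subseteq N$ buys the first product of her list that lies in $S$, if there is one. Hence
\[
\cP(i,S)=\Pr\big(i\in\ell,\ P_i(\ell)\cap S=\emptyset\big)\quad(i\in S),\qquad R(S)=\sum_{i\in S}r_i\cP(i,S),\qquad \cR^*=\max_{S\subseteq N}R(S).
\]
For two instances $I,J$ with the same products and prices, let
\[
\dist(I,J):=\max_{S\subseteq N}\sum_{i\in S}|\cP_I(i,S)-\cP_J(i,S)|.
\]

\subsection{Review of Incentive Compatible Lotteries}

A \emph{mechanism} on a set $\mathcal L$ of lists sells product $i$, at price $r_i$, with probability $x_i(\ell)\ge0$ to a consumer who reports $\ell\in\mathcal L$. Write $x(\ell,A):=\sum_{i\in A}x_i(\ell)$. We require that $x_i(\ell)=0$ for $i\notin\ell$, that $x(\ell,N)\le1$, and that
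\begin{equation}\label{eq:ic}
x(\ell,P)\ge x(\ell',P)\qquad\text{for all }\ell,\ell'\in\mathcal L\text{ and all prefixes }P\text{ of }\ell.
\end{equation}
Condition \eqref{eq:ic} says that the truthful lottery stochastically dominates the lottery obtained from any other report. The revenue of the mechanism is $E[\sum_ir_ix_i(\ell)]$.

The mechanism is \emph{strategy-proof} if $\mathcal L$ contains all lists, and \emph{Bayesian} if $\mathcal L$ is the support of the random list. We denote the two optimal revenues by $\Rsp$ and $\Rb$.

For a set function $f$ and $i\notin P$, let $f(i\mid P):=f(P\cup\{i\})-f(P)$. Call $f$ \emph{admissible} if it is monotone and submodular, with $f(\emptyset)=0$ and $f(N)\le1$. The next lemma restates the greedy characterization of polymatroids \citep{edmonds1970}; see also \citet{ma2023}.

\begin{lemma}\label{lem:sub}
The strategy-proof mechanisms are exactly the rules $x_i(\ell)=f(i\mid P_i(\ell))$, $i\in\ell$, with $f$ admissible.
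\end{lemma}

Offering assortment $S$ corresponds to $f(A)=\one\{A\cap S\ne\emptyset\}$.

\subsection{Review of the Clairvoyant Firm}

The clairvoyant firm earns $\bar\cR:=E[\max_{i\in\ell}r_i]$, where the maximum over an empty list is zero. A mechanism sells at most one product from the list, so
\begin{equation}\label{eq:chain}
\cR^*\le\Rsp\le\Rb\le\bar\cR .
\end{equation}

\begin{proposition}[\citealp{bj2020,gb2021}]\label{prop:clair}
If there are at most $K$ distinct prices and $r_{\max}/r_{\min}\le\rho$, then $\bar\cR\le\min\{K,1+\ln\rho\}\,\cR^*$.
\end{proposition}

The extreme instances are the following, which are those of \citet{gb2021} up to notation. For $\theta>1$, the \emph{ladder} with $K$ products has prices $r_i=\theta^{i-1}$. The list is $(1,2,\dots,j)$, where the random length $j\in[K]$ satisfies $\Pr(j\ge i)=\theta^{1-i}$ for $i\in[K]$. A non-empty assortment only ever sells its cheapest product, and so
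\begin{equation}\label{eq:ladder}
\cR^*=1,\qquad \bar\cR=1+(K-1)(1-1/\theta).
\end{equation}

\section{Lotteries that Imitate the Clairvoyant Firm}

Fix an instance $I$, an integer $t\ge1$ and a finite set $\Omega$ of \emph{labels}. A \emph{$t$-cloning} of $I$ is an instance with products $(i,s,M)\in N\times[t]\times\Omega$, where $(i,s,M)$ has price $r_i$. Its random list is obtained by drawing $\ell$ from $I$ and replacing each entry $i$ by
\[
(i,1,M_{i1}),\dots,(i,t,M_{it}),
\]
for some random labels $M_{is}$ whose joint law may depend on $\ell$. One can think of the labels as colors or styles. In the \emph{plain} cloning $I[t,\Omega]$, the labels are uniform and independent of each other and of $\ell$.

\begin{theorem}\label{thm:transfer}
For every instance $I$, every $t\ge1$ and every $\epsilon>0$, there are a label set $\Omega$ and a $t$-cloning $J$ of $I$ such that
\begin{enumerate}
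\item[(i)] $\dist(J,I[t,\Omega])\le\epsilon$;
\item[(ii)] $\cR^*(I)\le\cR^*(J)\le\cR^*(I)+\epsilon$ and $\bar\cR(J)=\bar\cR(I)$;
\item[(iii)] $\Rsp(J)\ge\left(\frac t{t+1}-\epsilon\right)\bar\cR(I)$.
\end{enumerate}
\end{theorem}

Here is the idea. Call the product that the clairvoyant firm would sell the consumer's \emph{target}. The target is hard to sell because the consumer prefers other products to it, and the firm wants to offer those to other consumers. We use matrices as labels, and we let the lottery give each product a probability proportional to the number of new dimensions that its label adds to the labels before it. This rule is strategy-proof by Lemma~\ref{lem:sub}. The labels that precede the target are drawn from a random family of matrices that together span very few dimensions. They therefore use up little probability, and most of the rest goes to the clones of the target.

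An assortment cannot exploit this correlation. By the next lemma, any fixed set of labels has nearly the same density in the random family as in all of $\Omega$.

\begin{lemma}\label{lem:sampler}
Let $q$ be prime and $\Omega=\F_q^{D\times d}$. Let $M\in\Omega$, $u\in\F_q^D$ and $a\in\F_q^d$ be independent and uniform. For every $g:\Omega\to[0,1]$,
\[
E_{M,u}\Big|\,E_a\,g(M+ua^{\top})-E\,g\,\Big|\le\frac1{2\sqrt q}.
\]
\end{lemma}

\section{Application to Specific Classes of Instances}

We now combine Theorem~\ref{thm:transfer} with instances on which the clairvoyant firm does well, and we prove the matching upper bounds.

\subsection{Few Prices or a Narrow Price Range}

Cloning does not change the set of prices. Applying it to ladders shows that incentives cost nothing in the worst case.

\begin{theorem}\label{thm:prices}
Over instances with at most $K$ distinct prices, the suprema of $\Rsp/\cR^*$ and $\Rb/\cR^*$ both equal $K$. Over instances with $r_{\max}/r_{\min}\le\rho$, both equal $1+\ln\rho$.
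\end{theorem}

For example, two price points are enough for a lottery to nearly double the revenue of the best assortment.

\subsection{Short Lists}

It is convenient to describe instances by weights. A \emph{weight system} assigns a number $w(i,P)\ge0$ to each pair with $i\in N$ and $P\subseteq N\setminus\{i\}$. Let
\[
W(S):=\sum_{i\in S}\ \sum_{P:\,P\cap S=\emptyset}w(i,P),\qquad W^*:=\max_SW(S),\qquad |w|:=\sum_{i,P}w(i,P).
\]
Every instance has the weight system $w(i,P)=r_i\Pr(i\in\ell,P_i(\ell)=P)$. For this system $W(S)=R(S)$, and the mechanism given by $f$ earns $\sum_{i,P} w(i,P)f(i\mid P)$.

Conversely, call $w$ \emph{ordered} if $P\subseteq[i-1]$ whenever $w(i,P)>0$. Ordered systems can be realized by separating prices geometrically, as in the ladder and in the reduction of \citet{afls2018}.

\begin{lemma}\label{lem:realize}
Let $w\ne0$ be ordered and let $\delta\in(0,1)$. There are an instance on $N$, with one list of length $|P|+1$ for each pair with $w(i,P)>0$, and a constant $Z>0$ such that
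\[
Z\cR^*\le W^*+\delta|w|,\qquad Z\bar\cR=|w|,
\]
and such that $Z$ times the revenue of any admissible $f$ is at least $\sum_{i,P}w(i,P)f(i\mid P)$.
\end{lemma}

For $k\ge2$, let $\beta_k:=\frac1k(1-\frac1k)^{k-1}=\max_{p\in[0,1]}p(1-p)^{k-1}$.

\begin{lemma}\label{lem:tree}
For every $k\ge2$ and $\epsilon>0$ there is an ordered weight system, supported on pairs with $|P|=k-1$, such that $|w|=1$ and $W^*\le\beta_k+\epsilon$.
\end{lemma}

With lists of length $k$, the clairvoyant firm can thus earn almost $\cR^*/\beta_k$. Cloning with $t=1$ keeps the length of the lists and transfers half of this revenue. This is the best possible.

\begin{theorem}\label{thm:length}
For $k\ge2$, over instances whose lists have length at most $k$, the suprema of $\Rsp/\cR^*$ and $\Rb/\cR^*$ both equal
\[
\frac1{2\beta_k}=\frac k2\Big(\frac k{k-1}\Big)^{k-1}.
\]
\end{theorem}

The ratio is $2$ for $k=2$, it is $27/8$ for $k=3$, and it grows like $ek/2$. In particular, no rounding of Ma's linear program can improve on the guarantee of \citet{fpt2019} relative to the value of that program.

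\subsection{A Fixed Number of Products}

Theorem~\ref{thm:transfer} enlarges the catalog, so it does not give the right dependence on $n$. Here strategy-proofness has a cost that grows with the instance. Let $H_m:=\sum_{s=1}^m1/s$, with $H_0=0$, and let
\[
\gamma_n:=e\sum_{m=1}^n\frac1{H_m}=(e+o(1))\frac n{\ln n}.
\]

\begin{theorem}\label{thm:n}
Every instance with $n$ products satisfies $\Rsp\le\gamma_n\cR^*$. For every $n$ there is an explicit instance with $n$ products and $O(n^3)$ lists such that
\[
\Rsp\ge\frac{n}{6\lceil\log_2(n+1)\rceil}\,\cR^*.
\]
\end{theorem}

The bound $\bar\cR\le n\cR^*$ holds because each product contributes at most $\cR^*$ to the clairvoyant revenue. The upper bound in Theorem~\ref{thm:n} comes from the following refinement for lotteries: the $m$-th largest contribution is at most $e\cR^*/H_m$.

\begin{lemma}\label{lem:key}
Let $w$ be any weight system, let $f$ be admissible, and let $c_i:=\sum_Pw(i,P)f(i\mid P)$. Every set of $m\ge1$ products contains a product $i$ with $c_i\le eW^*/H_m$. Consequently $\sum_ic_i\le\gamma_nW^*$.
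\end{lemma}

The proof selects a subset $U$ that is large relative to $f(U)$. Inside $U$, a product can have a large marginal value only if few products of $U$ precede it. In that case a random assortment from $U$ sells it with a reasonable probability.

The lemma depends on submodularity, which a Bayesian mechanism need not respect. For these mechanisms the logarithm disappears.

\begin{theorem}\label{thm:bayes}
Every instance with $n$ products satisfies $\Rb\le\frac{n+1}2\cR^*$. The supremum of $\Rb/\cR^*$ over such instances is at least $n/2-O(n^{2/3})$.
\end{theorem}

Together, Theorems~\ref{thm:n} and~\ref{thm:bayes} show that the ability to reject reports outside the support can multiply revenue by $\Omega(\log n)$.

\subsection{Models Close to the Markov Chain Model and the MNL}

In the Markov chain model \citep{bgg2016}, the list records the distinct products visited by a Markov chain before it is absorbed at the outside alternative. \citet{ma2023} proved that $\Rb=\cR^*$ for these models. The plain cloning of a ladder is such a model, and so Theorem~\ref{thm:transfer} has the following consequence.

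\begin{corollary}\label{cor:fragile}
For every $K\ge2$ and $\epsilon>0$ there are a Markov chain instance $I_0$ and an instance $J$, with the same products and the same $K$ distinct prices, such that
\[
r_{\max}\dist(I_0,J)\le\epsilon\,\cR^*(I_0)\qquad\text{and}\qquad\Rsp(J)\ge(K-\epsilon)\,\cR^*(J).
\]
\end{corollary}

A Markov chain model can therefore predict the sales of every assortment to high accuracy and still be badly wrong about the value of lotteries. Bounds derived from the clairvoyant firm do not have this weakness, because $\bar\cR$ depends continuously on the choice probabilities.

\begin{proposition}\label{prop:stable}
Suppose that $\bar\cR(I)\le\alpha\cR^*(I)$. Then every instance $J$ with the same products and prices satisfies
\[
\Rb(J)\le\alpha\cR^*(J)+(\alpha+1)\,r_{\max}\dist(I,J).
\]
\end{proposition}

\citet{gb2021} prove the hypothesis with $\alpha=2$ when $I$ is an MNL model.

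\section{Examples of Lotteries}\label{sec:examples}

We describe two lotteries that need no linear algebra to operate. The first is simple and has a bounded advantage. The second attains the lower bound in Theorem~\ref{thm:bayes}.

\subsection{Drawing from the Top $k$ Choices}

In the top-$k$ lottery of \citet{ma2023}, the firm posts a set $T$. The consumer names up to $k$ products from $T$ and receives each with probability $1/k$. This is the mechanism of $f(A)=\min\{|A\cap T|,k\}/k$. Lemma~\ref{lem:tree} identifies its exact worst case.

\begin{proposition}\label{prop:topk}
For $k\ge2$, the supremum over instances of the revenue of the best top-$k$ lottery divided by $\cR^*$ is $(\frac k{k-1})^{k-1}$.
\end{proposition}

This quantity increases to $e$. For large $k$, the ratios in Table~\ref{tab:main} are thus far beyond the reach of top-$k$ lotteries.

\subsection{Screening with Cheap Products}\label{sec:tags}

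Start from a ladder with $m$ products and let $q\ge3$ be a prime with $q^3\ge m$. Add $q^2$ nearly free products, called \emph{tags}, indexed by $\F_q^2$. To each $j\in[m]$ assign the graph $G_j\subseteq\F_q^2$ of a different polynomial of degree at most two. Each $G_j$ has $q$ tags, and two of these sets share at most two tags. The consumer of type $j$ now lists the tags in $G_j$, in some fixed order, followed by $1,\dots,j$.

The firm gives a consumer who reports type $j$ each tag in $G_j$ with probability $\frac1{2q-2}$, and product $j$ with the remaining probability $\frac{q-2}{2q-2}$. A consumer who misreports gives up almost half of her probability on tags that she does not want. This is enough to keep her honest, and the firm sells her target almost half of the time.

\section{Discussion}

The clairvoyant firm was introduced as an upper bound on personalization. We have shown that it also determines the worst-case value of truthful lotteries, exactly when prices are restricted and up to a factor of exactly two when list lengths are restricted. We close with an extension and the limitations of our results.

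\subsection{Approximate decomposition into deterministic mechanisms}

Lemma~\ref{lem:key} holds for arbitrary weights, so it has a version that mentions neither prices nor a distribution over lists.

\begin{corollary}\label{cor:decomp}
For every strategy-proof mechanism $x$ on $n$ products there is a random assortment $S$ such that, for every list $\ell$ and every $i\in\ell$, a consumer with list $\ell$ buys $i$ from $S$ with probability at least $x_i(\ell)/\gamma_n$. The factor $\gamma_n$ cannot be replaced by $o(n/\log n)$.
\end{corollary}

\subsection{What remains open}

We have determined the order of the strategy-proof ratio for $n$ products but not its leading constant. The instances built in Theorem~\ref{thm:transfer} have large catalogs, and we do not know the smallest catalog that suffices for a given accuracy. Finally, all of these results concern the worst case. They do not say that lotteries have a large advantage in any particular market.

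\section{Appendix}

\noindent\textbf{Proof of Lemma~\ref{lem:sub}.}
Let $f$ be admissible and define $x$ from $f$. The probabilities are non-negative, and they telescope to $x(\ell,P)=f(P)\le1$ on every prefix $P$ of $\ell$. For any set $A$ and any list $\ell'$, submodularity and monotonicity give
\[
x(\ell',A)=\sum_{i\in A\cap\ell'}f(i\mid P_i(\ell'))\le\sum_{i\in A\cap\ell'}f(i\mid P_i(\ell')\cap A)=f(A\cap\ell')\le f(A).
\]
Taking $A=P$ proves \eqref{eq:ic}.

Conversely, let $x$ be strategy-proof and set $f(A):=\max_\ell x(\ell,A)$. This function is monotone, with $f(\emptyset)=0$ and $f(N)\le1$. By \eqref{eq:ic}, $x(\ell,P)=f(P)$ for each prefix $P$ of $\ell$, so $x_i(\ell)=f(i\mid P_i(\ell))$. Given $A$ and $B$, choose a list $\ell$ that has both $A\cap B$ and $A\cup B$ as prefixes. Then
\[
f(A\cap B)+f(A\cup B)=x(\ell,A)+x(\ell,B)\le f(A)+f(B),
\]
so $f$ is submodular. \hfill$\square$

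\medskip\noindent\textbf{Proof of Proposition~\ref{prop:clair}.}
Let $p_1<\dots<p_{K'}$ be the distinct prices, let $p_0=0$, and let $X=\max_{i\in\ell}r_i$. Offering all products with price at least $p_a$ earns at least $p_a\Pr(X\ge p_a)$. Therefore
\[
\bar\cR=\sum_a(p_a-p_{a-1})\Pr(X\ge p_a)\le\cR^*\sum_a\Big(1-\frac{p_{a-1}}{p_a}\Big).
\]
Each term of the last sum is at most $1$, and for $a\ge2$ it is at most $\ln(p_a/p_{a-1})$. \hfill$\square$

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:sampler}.}
For $B\in\Omega$ let $\chi_B(M):=\exp(2\pi\sqrt{-1}\,\operatorname{tr}(B^\top M)/q)$. These characters form an orthonormal basis, so $g=\sum_B\hat g(B)\chi_B$ with $\hat g(0)=Eg$. Since $\operatorname{tr}(B^\top ua^\top)=a^\top B^\top u$, we have $E_a\chi_B(ua^\top)=\one\{B^\top u=0\}$. Hence
\[
E_a\,g(M+ua^\top)-Eg=\sum_{B\ne0}\hat g(B)\,\one\{B^\top u=0\}\,\chi_B(M).
\]
For $B\ne0$ we have $\Pr(B^\top u=0)=q^{-\operatorname{rank}B}\le1/q$. By Parseval's identity, the second moment of the left side is at most $\operatorname{Var}(g)/q\le1/(4q)$. The claim follows from the Cauchy--Schwarz inequality. \hfill$\square$

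\medskip\noindent\textbf{Proof of Theorem~\ref{thm:transfer}.}
Let $d\ge1$ and a prime $q$ be parameters that we choose at the end. Set
\[
D:=(t+1)d+1,\qquad\Omega:=\F_q^{D\times d},\qquad\eta:=\frac1{2\sqrt q}.
\]
We call each pair $(i,s)\in N\times[t]$ a \emph{slot}.

\emph{Construction.} Draw $\ell$ from $I$. If $\ell$ is non-empty, its target is the first product of $\ell$ among those of highest price. Independently draw $z=(M,u)$ uniformly from $\Omega\times\F_q^D$. Each slot of a product that precedes the target gets the label $M+ua^\top$, with a fresh uniform $a\in\F_q^d$ for each slot. Every other slot on the list, including those of the target, gets a fresh uniform label. This defines $J$. Clearly $\bar\cR(J)=\bar\cR(I)$.

\emph{Choice probabilities.} Fix an assortment $S$ of cloned products and condition on $\ell$. Number the slots on the list $b=1,\dots,\nu$ in order of preference, where $\nu\le nt$. Let $g_b(Y)\in\{0,1\}$ indicate that $S$ contains the product with slot $b$ and label $Y$. Let $\mu$ be the uniform distribution on $\Omega$, and let $\mu_{b,z}$ be the law of the label of slot $b$ in $J$ given $z$. The labels are independent given $z$, and $E_z\mu_{b,z}=\mu$. Put
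\[
p_b:=\sum_Y\mu(Y)g_b(Y),\qquad p_{b,z}:=\sum_Y\mu_{b,z}(Y)g_b(Y).
\]
Then $E_z|p_{b,z}-p_b|\le\eta$. This is Lemma~\ref{lem:sampler} for slots before the target, and the difference is zero for the other slots. Let $A_b:=\prod_{c<b}(1-p_c)$ and $A_{b,z}:=\prod_{c<b}(1-p_{c,z})$. All the factors lie in $[0,1]$, so
\[
E_z|A_{b,z}-A_b|\le\sum_{c<b}E_z|p_{c,z}-p_c|\le nt\,\eta .
\]
The consumer buys the product with slot $b$ and label $Y$ with probability $g_b(Y)E_z[A_{b,z}\mu_{b,z}(Y)]$ in $J$. In the plain cloning this probability is $g_b(Y)A_b\mu(Y)=g_b(Y)E_z[A_b\mu_{b,z}(Y)]$. The absolute differences, summed over $Y$, are at most $E_z|A_{b,z}-A_b|$. Summing over $b$ and averaging over $\ell$ gives
\begin{equation}\label{eq:dist}
\dist(J,I[t,\Omega])\le(nt)^2\eta.
\end{equation}

\emph{Assortments.} In the plain cloning we may draw a label for every slot in $N\times[t]$ before drawing $\ell$. Let $T$ be the random set of $i\in N$ such that $(i,s,M_{is})\in S$ for some $s$. Then $T$ is independent of $\ell$, and the consumer pays the price of the first product of $\ell$ in $T$. So $S$ earns $E[R_I(T)]\le\cR^*(I)$ in the plain cloning. By \eqref{eq:dist},
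\[
\cR^*(J)\le\cR^*(I)+r_{\max}(nt)^2\eta.
\]
Offering all the clones of an optimal assortment of $I$ shows that $\cR^*(J)\ge\cR^*(I)$.

\emph{The lottery.} For a set $A$ of cloned products, let $f(A)$ be $1/D$ times the dimension of the subspace of $\F_q^D$ spanned by all columns of all labels in $A$. The dimension of a sum of subspaces is monotone and submodular, so $f$ is admissible and defines a strategy-proof mechanism.

Condition on a non-empty $\ell$ and on the labels before the target. The columns of these labels lie in the span of $u$ and the columns of $M$, so they span a subspace $V$ of dimension at most $d+1$. The $t$ labels of the target consist of $td$ independent uniform columns. The $j$-th of these columns lies in the span of $V$ and the previous $j-1$ columns with probability at most $q^{d+j-D}=q^{j-td-1}$. By the union bound, with probability at least $1-\frac1{q-1}$ the columns increase the dimension by $td$. In that event the mechanism sells a clone of the target with probability $td/D$. Hence
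\[
\Rsp(J)\ge\Big(1-\frac1{q-1}\Big)\frac{td}{(t+1)d+1}\,\bar\cR(I).
\]
Taking $d$ and $q$ large enough gives (i), (ii) and (iii). \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:prices}.}
The upper bounds follow from \eqref{eq:chain} and Proposition~\ref{prop:clair}. For the lower bounds, apply Theorem~\ref{thm:transfer} to a ladder and let $t\to\infty$ and $\epsilon\to0$. By \eqref{eq:ladder}, we obtain instances with the prices of the ladder on which $\Rsp/\cR^*$ approaches $1+(K-1)(1-1/\theta)$. Letting $\theta\to\infty$ gives $K$. For $\rho>1$, taking $\theta=\rho^{1/(K-1)}$ and letting $K\to\infty$ gives $1+\ln\rho$. The case $\rho=1$ follows from \eqref{eq:chain}. \hfill$\square$

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:realize}.}
Set $r_i=\delta^{-i}$ and $Z=\sum_{i,P}w(i,P)\delta^i$. With probability $w(i,P)\delta^i/Z$, the list consists of the elements of $P$ in increasing order followed by $i$. This list contributes $w(i,P)/Z$ to the revenue if it buys $i$, and at most $\delta w(i,P)/Z$ if it buys an element of $P$. It buys $i$ from $S$ exactly when $i\in S$ and $P\cap S=\emptyset$. The clairvoyant firm always sells it $i$, and the mechanism of $f$ does so with probability $f(i\mid P)$. Summing over the lists proves the three claims. \hfill$\square$

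\medskip\noindent\textbf{Proof of Lemma~\ref{lem:tree}.}
Let the products be the leaves of a complete $k$-ary tree of depth $L$, numbered from left to right. Choose a depth uniformly from $\{0,\dots,L-1\}$ and a uniform node $v$ at that depth. Let $v_1,\dots,v_k$ be its children from left to right. Independently for each $a\in[k]$, choose a uniform leaf $i_a$ below $v_a$. Let $w$ be the law of the pair $(i_k,\{i_1,\dots,i_{k-1}\})$. This system is ordered and has $|w|=1$.

Fix $S$, and let $p_v$ be the fraction of the leaves below $v$ that lie in $S$. Then
\[
W(S)=E\Big[p_{v_k}\prod_{a<k}(1-p_{v_a})\Big]\le E\big[p_v(1-p_v)^{k-1}\big]+\sum_{a=1}^kE|p_{v_a}-p_v|\le\beta_k+k\,E|p_{v'}-p_v|,
\]
where $v'$ is a uniform child of $v$. Along a uniform path from the root to a leaf, the values $p_v$ form a martingale in $[0,1]$. The second moments of its $L$ increments sum to the variance of its final value, which is at most $1/4$. Thus $E(p_{v'}-p_v)^2\le1/(4L)$ and $W(S)\le\beta_k+k/(2\sqrt L)$. It remains to take $L$ large. \hfill$\square$

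\medskip\noindent\textbf{Proof of Theorem~\ref{thm:length}.}
By Lemmas~\ref{lem:realize} and~\ref{lem:tree}, there are instances with lists of length $k$ and with $\bar\cR/\cR^*$ at least a number arbitrarily close to $1/\beta_k$. Theorem~\ref{thm:transfer} with $t=1$ preserves the length of the lists. So the supremum of $\Rsp/\cR^*$ is at least $1/(2\beta_k)$.

For the upper bound, let $x$ be a Bayesian mechanism and let $y_j:=\max_\ell x_j(\ell)$, where $\ell$ ranges over the support. Fix $\ell$ in the support and $i\in\ell$, and put $z:=x_i(\ell)$. Applying \eqref{eq:ic} to the prefix $P_i(\ell)$ gives
\begin{equation}\label{eq:y}
y_i\ge z,\qquad y_j\le x(\ell,P_i(\ell))\le1-z\quad\text{for all }j\in P_i(\ell).
\end{equation}
Draw $\xi$ uniformly from $(0,1/2)$. Offer every product $j$ with $y_j>1-\xi$, offer no product with $y_j<\xi$, and offer each remaining product independently with probability $1/k$.

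If $\xi<z$, then by \eqref{eq:y} product $i$ is offered with probability at least $1/k$, and each $j\in P_i(\ell)$ with probability at most $1/k$. Since $|P_i(\ell)|\le k-1$, the list $\ell$ then buys $i$ with probability at least $\beta_k$. If $\xi>1-z$, then $i$ is offered and no $j\in P_i(\ell)$ is, so $\ell$ buys $i$ for sure.

When $z\le1/2$, the overall probability that $\ell$ buys $i$ is therefore at least $2z\beta_k$. When $z>1/2$, it is at least
\[
(2-2z)\beta_k+(2z-1)=2z\beta_k+(2z-1)(1-2\beta_k)\ge2z\beta_k,
\]
because $\beta_k\le1/4$. Multiplying by $r_i$, summing over $i$ and averaging over $\ell$ gives $\cR^*\ge2\beta_k\Rb$. \hfill$\square$

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:key}.}
We first bound the weight of pairs with few predecessors. Fix $U\subseteq N$ and an integer $s\ge1$, and put each element of $U$ in $S$ independently with probability $1/s$. If $i\in U$, $i\notin P$ and $|P\cap U|<s$, then the event that $i\in S$ and $P\cap S=\emptyset$ has probability at least $\frac1s(1-\frac1s)^{s-1}\ge\frac1{es}$, where $0^0=1$. Since $E[W(S)]\le W^*$,
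\begin{equation}\label{eq:sample}
\sum_{i\in U}\ \sum_{P:\,|P\cap U|<s}w(i,P)\le e\,s\,W^*.
\end{equation}

Now let $T$ be a set of $m$ products. Choose $U\subseteq T$ to maximize
\[
\Psi(U):=\frac{H_{|U|}}{H_m}-f(U).
\]
We have $\Psi(T)=1-f(T)\ge0=\Psi(\emptyset)$, so we can take $U$ non-empty. For $i\in U$ and $P\not\ni i$, we use submodularity, monotonicity and $\Psi(U)\ge\Psi(P\cap U)$, in that order, to obtain
\[
f(i\mid P)\le f(i\mid P\cap U)\le f(U)-f(P\cap U)\le\frac{H_{|U|}-H_{|P\cap U|}}{H_m}=\frac1{H_m}\sum_{s=1}^{|U|}\frac{\one\{|P\cap U|<s\}}s .
\]
Multiply by $w(i,P)$, sum over $i\in U$ and $P$, and apply \eqref{eq:sample} for each $s$. This gives
\[
\sum_{i\in U}c_i\le\frac1{H_m}\sum_{s=1}^{|U|}\frac{e\,s\,W^*}s=|U|\,\frac{eW^*}{H_m},
\]
so some $i\in U$ has $c_i\le eW^*/H_m$.

If $T$ consists of the products with the $m$ largest values of $c_i$, we conclude that the $m$-th largest value is at most $eW^*/H_m$. Summing over $m$ proves the last claim. \hfill$\square$

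\medskip\noindent\textbf{Proof of Theorem~\ref{thm:n}.}
The upper bound is Lemma~\ref{lem:key} applied to the weight system of the instance, together with Lemma~\ref{lem:sub}.

For the lower bound, let $m=\lceil\log_2(n+1)\rceil$. Choose distinct non-zero elements $a_1,\dots,a_n$ of $\F_{2^m}$, and regard $v_i:=(a_i,a_i^3)$ as a vector in $\F_2^{2m}$. We claim that if $s$ of these vectors span a space of dimension $\kappa$, then
\begin{equation}\label{eq:sidon}
2^{\kappa}\ge1+\frac{s(s+1)}2.
\end{equation}
Indeed, let $a\ne b$ be elements of $\F_{2^m}$ and let $\sigma=a+b\ne0$. Then $a^3+b^3=\sigma^3+ab\sigma$, so the vector $(a+b,a^3+b^3)$ determines $\sigma$ and $ab$. It therefore determines $\{a,b\}$, which is the set of roots of $X^2+\sigma X+ab$. Apply this to the $s$ chosen elements together with $0$. Their $\binom{s+1}2$ pairs give distinct non-zero vectors in the span, which proves \eqref{eq:sidon}.

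For each $i$, draw $h$ uniformly from $\{h\in\F_2^{2m}:\langle h,v_i\rangle=1\}$, and let $w(i,\cdot)$ be the law of the set
\[
P=\{j<i:\langle h,v_j\rangle=0\}.
\]
This system is ordered, has $|w|=n$, and is supported on at most $n2^{2m-1}=O(n^3)$ pairs.

Let $f(A):=\dim\operatorname{span}\{v_j:j\in A\}/(2m)$, which is admissible. For a pair $(i,P)$ in the support, the corresponding $h$ vanishes on all $v_j$ with $j\in P$ but not on $v_i$. So $f(i\mid P)=1/(2m)$, and
\[
\sum_{i,P}w(i,P)f(i\mid P)=\frac n{2m}.
\]

Next fix $S=\{i_1<i_2<\cdots\}$, and let $\kappa_s$ be the dimension of the span of $v_{i_1},\dots,v_{i_s}$. With $h$ uniform on $\F_2^{2m}$, the contribution of $i_s$ to $W(S)$ is
\[
\Pr\big(\langle h,v_{i_j}\rangle=1\text{ for all }j<s\ \big|\ \langle h,v_{i_s}\rangle=1\big)=2\Pr\big(\langle h,v_{i_j}\rangle=1\text{ for all }j\le s\big)\le2\cdot2^{-\kappa_s}.
\]
By \eqref{eq:sidon},
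\[
W(S)\le1+\frac12+\sum_{s\ge3}\frac4{s(s+1)}=\frac{17}6 .
\]
Lemma~\ref{lem:realize} with $\delta=1/(6n)$ now gives an instance with $Z\cR^*\le3$ and $Z\Rsp\ge n/(2m)$. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:bayes}.}
Let $x$ be a Bayesian mechanism, define $y$ as in the proof of Theorem~\ref{thm:length}, and let $S=\{j:y_j>1/2\}$. If $x_i(\ell)>1/2$, then \eqref{eq:y} shows that $i\in S$ and $P_i(\ell)\cap S=\emptyset$. So for every $\ell$ in the support,
\[
x_i(\ell)\le\tfrac12\,\one\{i\in\ell\}+\tfrac12\,\one\{\ell\text{ buys }i\text{ from }S\}.
\]
The revenue of $x$ is therefore at most $\frac12\sum_iR(\{i\})+\frac12R(S)\le\frac{n+1}2\cR^*$.

For the lower bound let $n$ be large. By Bertrand's postulate there is a prime $q\in[n^{1/3},2n^{1/3}]$. Use the instance of Section~\ref{sec:tags} with $m=n-q^2\le q^3$, and give each tag a price $\delta>0$. A consumer either buys a tag or chooses as she would in the ladder, so $\cR^*\le1+\delta$.

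We check \eqref{eq:ic}. Put $\lambda=1/(2q-2)$. Let $P$ be a prefix of the list of type $j$, and let $j'\ne j$.
\begin{itemize}
\item If $P\subseteq G_j$, then reporting $j$ puts probability $|P|\lambda$ on $P$, while reporting $j'$ puts $|P\cap G_{j'}|\lambda$.
\item Otherwise $P$ consists of $G_j$ and some ladder products. Reporting $j$ puts probability at least $q\lambda$ on $P$, while reporting $j'$ puts at most $2\lambda+(q-2)\lambda=q\lambda$.
\end{itemize}
So the mechanism is Bayesian. By \eqref{eq:ladder}, it earns at least $\frac{q-2}{2q-2}\big(1+(m-1)(1-1/\theta)\big)$. Letting $\theta\to\infty$ and $\delta\to0$ shows that the supremum is at least
\[
\frac{q-2}{2q-2}\,(n-q^2)=\frac n2-O(n^{2/3}).\tag*{$\square$}
\]

\medskip\noindent\textbf{Proof of Corollary~\ref{cor:fragile}.}
Let $I$ be the ladder with $K$ products and parameter $\theta$. Its plain cloning $I_0=I[t,\Omega]$ is generated by the following Markov chain. The chain starts in slot $(1,1)$. For $s<t$ it moves from slot $(i,s)$ to slot $(i,s+1)$. For $i<K$ it moves from slot $(i,t)$ to slot $(i+1,1)$ with probability $1/\theta$. In all other cases it is absorbed at the outside alternative. Each time it enters a slot, it draws a fresh uniform label.

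As in the proof of Theorem~\ref{thm:transfer}, $\cR^*(I_0)=\cR^*(I)=1$. Choose $\theta$ and $t$ so that $\frac t{t+1}\bar\cR(I)>K-\epsilon$, which is possible by \eqref{eq:ladder}. This fixes $r_{\max}$. Theorem~\ref{thm:transfer}, applied with a small enough error, gives an instance $J$ that satisfies both inequalities. \hfill$\square$

\medskip\noindent\textbf{Proof of Proposition~\ref{prop:stable}.}
Let $\Delta=r_{\max}\dist(I,J)$ and $S_\tau=\{i:r_i\ge\tau\}$. The list contains a product of $S_\tau$ exactly when the consumer buys from $S_\tau$. So in either instance
\[
\bar\cR=\int_0^{r_{\max}}\sum_{i\in S_\tau}\cP(i,S_\tau)\,d\tau ,
\]
which is the formula of \citet{gb2021} in integral form. Hence $\bar\cR(J)\le\bar\cR(I)+\Delta$. We also have $\cR^*(I)\le\cR^*(J)+\Delta$. Combining these with \eqref{eq:chain} and the hypothesis gives the claim. \hfill$\square$

\medskip\noindent\textbf{Proof of Proposition~\ref{prop:topk}.}
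Offer each product of $T$ independently with probability $1/k$. A product that is among the consumer's $k$ best acceptable products in $T$ is then sold with probability at least $\beta_k$. The lottery sells each such product with probability $1/k$ and sells no other product. So the ratio is at most $1/(k\beta_k)=(\frac k{k-1})^{k-1}$.

For the lower bound, take the weight system of Lemma~\ref{lem:tree} and $T=N$. Then $f(i\mid P)=1/k$ on the support. By Lemma~\ref{lem:realize}, the ratio is at least $1/(k(\beta_k+\epsilon+\delta))$, where $\epsilon$ and $\delta$ are arbitrarily small. \hfill$\square$

\medskip\noindent\textbf{Proof of Corollary~\ref{cor:decomp}.}
Let $f$ be the admissible function of $x$. If $f=0$ there is nothing to prove. Otherwise consider the finite zero-sum game in which the firm chooses $S$, an opponent chooses a pair $(i,P)$ with $f(i\mid P)>0$, and the firm receives $\one\{i\in S,\ P\cap S=\emptyset\}/f(i\mid P)$.

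Given a mixed strategy $\pi$ of the opponent, set $w(i,P)=\pi(i,P)/f(i\mid P)$ on these pairs and $w(i,P)=0$ elsewhere. The expected payoff of $S$ is $W(S)$, and $\sum_{i,P} w(i,P)f(i\mid P)=1$. By Lemma~\ref{lem:key}, $W^*\ge1/\gamma_n$. The minimax theorem then gives a random $S$ with
\[
\Pr(i\in S,\ P\cap S=\emptyset)\ge f(i\mid P)/\gamma_n
\]
for all pairs, which is the first claim. If the claim held with a factor $\gamma$, then $\Rsp\le\gamma\cR^*$ would hold for every instance with $n$ products. Theorem~\ref{thm:n} therefore forces $\gamma=\Omega(n/\log n)$. \hfill$\square$

\end{document}
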